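# A short proof that normalisers of primitive groups can be computed in quasipolynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roney-Dougal and Siccha proved that if $G,H\le S_n$ and $G$ is primitive, then $N_H(G)$ can be computed in time $2^{O(\log^3 n)}$. We give a short proof. An averaging argument handles groups of small order, and a count of neighbours in a graph handles the rest. We need no bounds on base size, number of generators or outer automorphism groups, and no algorithms for socles, composition factors or simple groups. The same proof gives the later extension by Chang and Roney-Dougal.

## 1. Introduction

Permutations act on the right, logarithms are to base 2, and algorithms are deterministic. Throughout, $\Omega=\{1,\dots,n\}$ and $N=N_{S_n}(G)$. To compute a group means to find generators for it.

**Theorem 1.** *Let $G=\langle X\rangle$ and $H=\langle Y\rangle$ be subgroups of $S_n$. Suppose that $G$ is primitive, or more generally that $G$ is transitive and $N$ is primitive. Then $N$ can be computed in time $|X|\,2^{O(\log^3 n)}$, and $N_H(G)$ in time $(|X|+|Y|)\,2^{O(\log^3 n)}$.*

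### Previous results

For arbitrary $G$, Wiebking [W] computes normalisers in time $2^{O(n)}$. Theorem 1 for primitive $G$ is the main theorem of Roney-Dougal and Siccha [RS]. Chang and Roney-Dougal [CR] extended it to primitive $N$, reusing several lemmas of [RS]. Using the O'Nan–Scott theorem, Siccha [S] computes $N$ in polynomial time when $G$ is primitive with non-regular socle.

### What is new

The contribution of this paper is the proof. Like [RS] and [CR], it quotes the Schreier–Sims algorithm, the Cameron–Maróti theorem and, for the final intersection with $H$, the Babai–Helfgott theorem. It quotes nothing else. The further ingredients of those papers are removed as follows.

| Ingredient of [RS] and [CR] | Replacement |
|---|---|
| Logarithmic bound on the number of generators (uses the classification of finite simple groups) | Averaging (Lemma 2) |
| Logarithmic bound on base size (uses the classification) | Not needed |
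| Separate almost simple case, using the Luks–Miyazaki algorithm and a bound on outer automorphism groups (uses the classification) | Not needed |
| Algorithms for socles, composition factors and constructive recognition of alternating groups | Counting neighbours (Lemma 5) |
| Description of the normaliser of the socle and of $\operatorname{Aut}(A_m^\ell)$, with a special case for $m=6$ | Not needed |

The complete proof is in Sections 2–5. Section 6, which is not needed for Theorem 1, improves the time for computing $N$ to $2^{O(\log^2 n)}$.

### Sources of ideas

The small/large division, and the enumeration of cosets in a wreath product, come from [RS]. Applying the Cameron–Maróti theorem to $N$ rather than $G$ comes from [CR].

The existence statement in Lemma 2 follows from a theorem of Shepperd and Wiegold [SW]. We prove it by the averaging argument familiar from Jordan's theorem on derangements. Lemma 3 is standard; compare [LM, Lemma 3.5].

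Recovering the natural action of an alternating group from its orbits on pairs goes back to Babai, Luks and Seress [BLS]. The sets $C(x,y)$ that we use for this purpose are standard in metric graph theory; see [Ch].

## 2. The three quoted results

**Fact A** (Sims; see [FHL]). *Given generators of a permutation group, one can find its order and test membership in it in polynomial time.*

Go through $X$ and discard each element that lies in the group generated by those already kept. In time $|X|\,n^{O(1)}$ this leaves at most $\log n!\le n^2$ generators. We assume that all generating sets have been reduced in this way. We can then test in polynomial time whether a permutation lies in $N$, by conjugating the generators of $G$.

For the next fact, let $m\ge5$, $1\le k<m/2$ and $\ell\ge1$. We use the following notation.

* $V$ is a set of $m\ell$ elements, partitioned into $\ell$ *rows* of size $m$.
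* $\Lambda$ is the set of subsets of $V$ that meet every row in exactly $k$ elements.
* $W=S_m\wr S_\ell$ is the group of permutations of $V$ that preserve the partition into rows.
* $A=A_m^\ell\trianglelefteq W$ is the product of the alternating groups on the rows.

The group $W$ acts faithfully on $\Lambda$. This is the usual product action of degree $\binom mk^\ell$.

**Fact B** (Cameron [Ca], Maróti [M, Theorem 1.1]; for this form see [CR, Theorem 2.2]). *Let $P\le S_n$ be primitive, with $n\ge25$ and $|P|\ge n^{1+\log n}$. Then, for some $m,k,\ell$ as above, $\Omega$ can be identified with $\Lambda$ so that $A\le P\le W$.*

Fact B only asserts that an identification exists. We shall have to find one.

**Fact C** (Babai [B], Helfgott [H]). *The setwise stabiliser of a subset in a permutation group of degree $n$ can be computed in time $2^{O(\log^3 n)}$.*

The same bound then holds for intersecting two groups $P,Q\le S_n$. Indeed, $P\times Q$ acts on $\Omega\times\Omega$, and the stabiliser of the diagonal is $\{(g,g):g\in P\cap Q\}$.

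*Remark.* Something like Fact C is unavoidable, because Theorem 1 implies the Babai–Helfgott bound for graphs. Take a graph on $m\ge7$ vertices, and let $G$ be $S_m$ acting on the $n=\binom m2$ pairs. This group is primitive and self-normalising in $S_n$. If $H$ is the direct product of the symmetric groups on the edges and on the non-edges, then $N_H(G)$ is the automorphism group of the graph. We do not use Fact C to compute $N$.

## 3. Small groups

To determine an element of $N$ we do not need to know how it acts on generators of $G$. Generators of any transitive subgroup will do.

**Lemma 2.** *Let $G\le S_n$ be transitive. In time $(n|G|)^{O(1)}$ one can find $x_1,\dots,x_t\in G$, with $t\le\log n$, that generate a transitive group.*

*Proof.* Suppose that $K\le G$ has orbits $\Delta_1,\dots,\Delta_r$ with $r>1$, and choose points $\alpha_i\in\Delta_i$. For $g\in G$ put
$$F(g)=|\{i:\alpha_i^g\in\Delta_i\}|.$$
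Since $G$ is transitive, the average of $F$ over $G$ is $\sum_i|\Delta_i|/n=1$. But $F(1)=r>1$, so $F(g)=0$ for some $g\in G$. Every orbit of $\langle K,g\rangle$ then contains at least two orbits of $K$, so $\langle K,g\rangle$ has at most $r/2$ orbits.

Start with $K=1$ and repeat this step, finding each $g$ by searching through $G$. After at most $\log n$ steps one orbit remains. ∎

**Lemma 3.** *Let $\langle x_1,\dots,x_t\rangle\le S_n$ be transitive. Given $\beta\in\Omega$ and $y_1,\dots,y_t\in S_n$, there is at most one $\sigma\in S_n$ with $1^\sigma=\beta$ and $\sigma^{-1}x_i\sigma=y_i$ for all $i$. In polynomial time one can find it or show that there is none.*

*Proof.* The equations say that $(\alpha^{x_i})^\sigma=(\alpha^\sigma)^{y_i}$ for all $\alpha$ and $i$. So the image of $\alpha$ determines the image of each $\alpha^{x_i}$. Starting from $1^\sigma=\beta$, transitivity gives the images of all points. Check whether the resulting map is a solution. ∎

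**Proposition 4.** *If $G\le S_n$ is transitive, the elements of $N$ can be listed in time $(n|G|)^{O(\log n)}$.*

*Proof.* Take $x_1,\dots,x_t$ from Lemma 2. Every $\sigma\in N$ conjugates each $x_i$ into $G$. So apply Lemma 3 to each of the $n|G|^t$ tuples $(\beta,y_1,\dots,y_t)\in\Omega\times G^t$, and keep the solutions that lie in $N$. ∎

## 4. Large groups

Let $J$ be the graph on $\Lambda$ in which $x$ and $y$ are adjacent if $y$ is obtained from $x$ by replacing one element $a\in x$ with an element $b\notin x$ of the same row. We then write $y=x-a+b$, and call $(x,y)$ an *arc* in that row. The distance in $J$ is $d(z,x)=|x\setminus z|$, since one step brings in at most one missing element of $x$, and any missing element can be brought in.

The *star* of $a\in V$ is the set $\{z\in\Lambda:a\in z\}$. Distinct elements of $V$ have distinct stars. We can read off the stars from the graph alone. For an arc $(x,y)$, define
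$$
\begin{aligned}
C(x,y)&=\{z: d(z,x)<d(z,y)\},\\
S(x,y)&=C(x,y)\cup\{z: z\text{ has more than }k\text{ neighbours in }C(x,y)\}.
\end{aligned}
$$

**Lemma 5.** *If $y=x-a+b$, then $S(x,y)$ is the star of $a$.*

*Proof.* By the distance formula, $C=C(x,y)$ consists of the $z$ with $a\in z$ and $b\notin z$. In particular, $C$ lies in the star of $a$. Now let $z\notin C$.

If $a\in z$, then also $b\in z$. Replacing $b$ gives $m-k>k$ neighbours of $z$ in $C$.

If $a\notin z$, then a neighbour of $z$ in $C$ must arise by putting $a$ in place of one of the $k$ elements of $z$ in its row. So $z$ has at most $k$ neighbours in $C$. ∎

**Proposition 6.** *Let $G\le S_n$ be transitive, with $n\ge25$ and $|G|\ge n^{1+\log n}$. If $N$ is primitive, then it can be computed in time $n^{O(\log n)}$.*

*Proof.* Apply Fact B to $N$. For the analysis, identify $\Omega$ with $\Lambda$ so that $A\le N\le W$. The algorithm does not know this identification.

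*Step 1: $A\le G$.* The group $N$ is transitive on the rows. Otherwise, agreeing on all rows in one $N$-orbit would be a non-trivial $N$-invariant equivalence relation on $\Lambda$. So $N$ permutes the simple factors of $A$ transitively, and $A$ is a minimal normal subgroup of $N$.

As $G\trianglelefteq N$, either $A\le G$ or $A\cap G=1$. In the second case $G$ centralises $A$. It then preserves the support in $V$ of every 3-cycle of $A$, and so fixes $V$ pointwise. This is impossible because $G\ne1$.

*Step 2: the arc set of $J$ is the union of the $G$-orbits of $\ell$ arcs.* The arc set is $G$-invariant because $G\le W$. The group $S_m^\ell$ is transitive on the arcs in a given row. For an arc $(x,y)$, every row has at least $m-k-1\ge2$ elements outside $x\cup y$, so the stabiliser of the arc contains a transposition in every row. Hence $A$ is also transitive on the arcs in a given row. By Step 1, one arc from each row suffices.

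*Step 3: the algorithm.* Try every triple $(m,k,\ell)$ as in Section 2 with $\binom mk^\ell=n$, and every choice of $\ell$ ordered pairs of points of $\Omega$. In each trial do the following, abandoning the trial if a check fails.

1. Form the union of the $G$-orbits of the chosen pairs. Check that it is the arc set of a connected simple graph on $\Omega$, and compute the sets $S(x,y)$ in this graph.
2. Partition the distinct sets obtained into classes, using the equivalence relation generated by $S(x,y)\sim S(y,x)$. Check that there are $\ell$ classes, each of size $m$. Label the sets bijectively by $V$, in any way that assigns a row to each class.
3. Let $f$ send each $z\in\Omega$ to the set of labels of those sets that contain $z$. Check that $f$ is a bijection from $\Omega$ to $\Lambda$.
4. Record the permutations $frf^{-1}$ of $\Omega$, for all $r$ in the subgroup $R=\langle(1\,2)\rangle\wr S_\ell$ of $W$.

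Return $X$ together with all recorded permutations that lie in $N$.

There are at most $n^3$ triples. For each of them $\ell\le\log n$, there are $n^{2\ell}$ choices of pairs, and $|R|=2^\ell\ell!\le n^\ell$. So the total time is $n^{O(\log n)}$.

*Step 4: correctness.* By Step 2, some trial has the correct parameters and produces the graph $J$. Consider that trial.

Any two distinct elements $a,b$ of a row occur in an arc $(x,y)$ with $y=x-a+b$. By Lemma 5, $S(x,y)$ and $S(y,x)$ are the stars of $a$ and $b$. So the sets found are exactly the stars, and the classes correspond to the rows. The map that sends $a\in V$ to the label of its star is therefore an element $w\in W$, and $f$ is the action of $w$ on $\Lambda$.

This trial thus records $wRw^{-1}$. Since $W=AR$ and $A\trianglelefteq W$, Step 1 gives
$$N\le W=A\cdot wRw^{-1}\subseteq G\cdot wRw^{-1}.$$
So every $\sigma\in N$ has the form $g\rho$, with $g\in G$ and $\rho$ recorded. As $\rho=g^{-1}\sigma\in N$, the permutation $\rho$ is returned. Hence the output generates $N$. ∎

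## 5. Proof of Theorem 1

If $G$ is primitive, then so is its overgroup $N$. We may therefore work under the more general hypothesis.

Reduce the generating sets and compute $|G|$ by Fact A. If $n<25$, find $N$ by exhaustive search. Otherwise, if $|G|<n^{1+\log n}$, Proposition 4 finds $N$ in time $2^{O(\log^3 n)}$. In the remaining case, Proposition 6 finds $N$ in time $2^{O(\log^2 n)}$. Finally, compute $N_H(G)=N\cap H$ by Fact C. ∎

*Remark.* Chang and Roney-Dougal also decide, for arbitrary $G$ and in the same time, whether $N$ is primitive. This follows too. If $G=1$, then $N=S_n$. If $G\ne1$ is intransitive, then $N$ is not primitive. For any transitive $G$, our algorithm stops within the stated time and returns a subgroup of $N$, which is all of $N$ if $N$ is primitive. So $N$ is primitive exactly when the group returned is primitive.

## 6. A supplement: exponent two

One more quoted fact gives a better bound: every finite simple group is generated by two elements [St, AG].

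**Theorem 7.** *Under the hypotheses of Theorem 1, $N$ can be computed in time $|X|\,2^{O(\log^2 n)}$.*

This improves the exponent 3 given for $N$ in [RS] and [CR]. For primitive $G$ with non-regular socle, Siccha's polynomial bound [S] is stronger.

*Proof.* By Proposition 6, we may assume that $n\ge25$ and $|G|<n^{1+\log n}$. We choose the transitive subgroup in Proposition 4 more carefully.

Let $M$ be the socle of $G$, and let $\mathcal T$ be the set of minimal normal subgroups of $M$. Both can be found in time $(n|G|)^{O(1)}$, since the minimal normal subgroups of a group are the minimal ones among the normal closures of its non-identity elements. The group $M$ is a non-trivial normal subgroup of $N$. So $M$ is transitive, and $N$ permutes $\mathcal T$ by conjugation.

As $M$ is a direct product of simple groups, it is generated by the members of $\mathcal T$. Each member is either a non-abelian simple factor of $M$ or a subgroup of prime order of $Z(M)$. There are at most $\log|M|\le n^2$ of the first kind. There are at most $n$ of the second kind, because the centre of a transitive group is semiregular. Thus $|\mathcal T|\le2n^2$.

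Choose $T_1,T_2,\ldots\in\mathcal T$ as follows. While $K=T_1\cdots T_{i-1}$ is intransitive, choose $T_i$ that moves some point out of its $K$-orbit. Then $T_i\cap K=1$ by minimality. The orbits of a normal subgroup of $M$ all have the same size, so this size at least doubles at each step. We reach a transitive group $T_1\times\dots\times T_s\le G$ with $s\le\log n$.

Find two generators of each $T_i$ by exhaustive search. An element of $N$ conjugates them to two elements of a member of $\mathcal T$ of order $|T_i|$. So we can list at most
$$\prod_{i=1}^s|\mathcal T|\,|T_i|^2\le(2n^2)^{\log n}|G|^2=2^{O(\log^2 n)}$$
tuples that include every $N$-conjugate of our $2s$-tuple of generators. Apply Lemma 3 to each tuple and each $\beta\in\Omega$, and keep the solutions that lie in $N$. ∎

After the generating sets are reduced, $N_H(G)$ therefore costs time $n^{O(\log n)}$ plus one setwise stabiliser computation on $n^2$ points. A recent preprint [HJ] states an $n^{O(\log n)}$ bound for string isomorphism, which includes setwise stabilisers. Granting that result, the exponent 3 becomes 2 throughout Theorem 1. Theorems 1 and 7 do not depend on it.
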